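\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definitiontemp}[thm]{Definition}
\newenvironment{defn}{\begin{definitiontemp}\normalfont}{\end{definitiontemp}}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\end{trivlist}}
\newcommand{\qed}{\hbox to 0pt{}\nobreak\hfill\rule{2mm}{2mm}}

\newcommand{\set}[2]{\{ #1 : #2 \}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Gal}[2]{\mathrm{Gal}(#1/#2)}
\newcommand{\svec}{\vec{\sigma}}
\newcommand{\ep}{\epsilon}

\begin{document}

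\title{Malnormality and Uniform Categoricity\\for Algebraic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Miller's theorem on the prevalence of relative computable
categoricity among algebraic fields. Call such a field \emph{malnormal} if the
images of any two distinct embeddings of it into $\Qbar$ together generate
$\Qbar$. We show that the malnormal fields form a comeager $\Pi^0_2$ class of
Haar measure $1$, and that a single algorithm computes isomorphisms for all of
them, once it is told one finite Galois extension which the field omits. This is
the largest comeager class admitting such an algorithm, and we determine exactly
which of its subclasses need no advice. We also classify all but a set of fields
of arbitrarily small measure by Cantor space without using root predicates.
Finally, we show that for measures transferred from Cantor space, the prevalence
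of categoricity depends on the coding chosen.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A countable structure is relatively computably categorical if any two of its
copies together compute an isomorphism between them. The syntactic meaning of
this property was found in \cite{AKMS89,Chis}, and criteria for computable
algebraic fields appear in \cite{HKMS15,MS15}. In \cite{M19}, Miller asked how
common it is among all algebraic extensions of $\Q$. He added \emph{root
predicates} to the language, which tell whether a polynomial has a root, and
identified the resulting space of isomorphism types with Cantor space. His
Theorem 6.4 states that the fields which are relatively computably categorical,
even without these predicates, form a comeager class of measure $1$. The proof
is statistical. It tells conjugate elements apart by counting the squares among
their rational translates, and it gives, for each $\ep>0$, an algorithm that may
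fail on a set of measure $\ep$. The same article reports work of Franklin and
Miller showing that these procedures succeed on Schnorr random fields.

Here we replace the statistical test by an exact one. Suppose we know a finite
Galois extension $N$ of $\Q$ that is not contained in $F$. To identify an element
of $F$, we look for an existential formula which it satisfies, and which two
distinct elements can satisfy only in a field containing $N$. Such formulas are
available for all elements and all $N$ just if the absolute Galois group of $F$
is malnormal in that of $\Q$. We prove that this holds for generic fields and for
Haar-random ones (Theorem \ref{thm:typical}). One algorithm, with $N$ as its only
advice, then computes isomorphisms for every malnormal field, and no algorithm
with this advice which succeeds on a comeager class can succeed on any other
field (Theorem \ref{thm:main}). The advice can be dropped precisely on those
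classes of malnormal fields which do not accumulate at $\Qbar$ (Theorem
\ref{thm:uniform}). It follows that Kurtz randomness, and even weak
$1$-genericity, suffices for uniform computable categoricity. In Section
\ref{sec:roots} we also remove the root predicates from Miller's classification
itself, outside a set of arbitrarily small measure.

Some care is needed about the measure. As we explain in Section
\ref{sec:background}, the coding printed in \cite{M19} misses some fields, so our
measure and randomness statements do not refer to that coding. We mainly use the
measures induced by Haar measure, which require no choices and have long been
standard in field arithmetic \cite{J74,FJ08}. (For algorithmic randomness based
on Haar measure, see also \cite{CHS23}.) One would like to know that Lebesgue
measure gives the same answer under every coding of the kind Miller had in mind.
In Section \ref{sec:coins} we show that this is false: our results hold for one
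such coding, while for another most fields are not relatively computably
categorical.

The closest Galois-theoretic work known to us is that of Jarden \cite{J74} on
subgroups generated by random automorphisms, and the theorem of Chatzidakis
\cite{C86} that, over a countable Hilbertian field, such a subgroup is almost
surely its own normalizer. Corollary \ref{cor:Hilbertian} strengthens the latter
to malnormality.

\section{Known Results on Algebraic Fields}
\label{sec:background}

Fix a computable presentation of $\Qbar$, and let $G=\Gal{\Qbar}{\Q}$. An
\emph{algebraic field} is a subfield $F$ of $\Qbar$. We write $[F]$ for its
isomorphism type and $G_F$ for $\Gal{\Qbar}{F}$. A \emph{copy} of $F$ is an
isomorphic field with domain $\omega$, which we identify with its atomic diagram
in the language of fields. The letters $N$ and $N'$ always denote finite Galois
extensions of $\Q$. Number fields are given by generators, so by Kronecker's
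splitting algorithm we can compute their subfields and the Galois groups of their
normal closures. Fix a computable chain $P_0\subseteq P_1\subseteq\cdots$ of
finite Galois extensions of $\Q$ with union $\Qbar$.

An algebraic field $E$ embeds into $F$ if every number field within $E$ does, and
two algebraic fields which embed into each other are isomorphic
\cite[\S 3]{MS15}. Let $\X$ be the space of isomorphism types of algebraic fields
in the language with root predicates, called $\mathcal{ALG}_0^*/\!\cong$ in
\cite{M19}. It is the quotient, under conjugation, of the compact space of
subfields of $\Qbar$ (see \cite{EMSW}), and it has a basis of clopen sets
$$\U_{N,K}=\set{[F]}{F\cap N\cong K}\qquad(K\subseteq N).$$
A \emph{$\Sigma^0_1$ class} is a c.e.\ union of these sets. A type is
\emph{weakly $1$-generic} if it lies in every dense $\Sigma^0_1$ class, and
\emph{Kurtz random} for a given measure if it lies in every $\Sigma^0_1$ class of
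measure $1$.

\begin{defn}
\label{defn:Haar}
For $\svec\in G^e$, with $e\geq1$, let $\Qbar(\svec)$ be the fixed field of
$\svec$. The measure $\mu_e$ on $\X$ is the image of the Haar probability measure
on $G^e$ under the map $\svec\mapsto[\Qbar(\svec)]$.
\end{defn}
The fields containing $N$ have $\mu_e$-measure $[N:\Q]^{-e}$. In particular,
$\mu_1$ has the property which \cite[Lemma 7.2]{M19} asks of a Haar-compatible
measure. Each $\U_{N,K}$ has positive $\mu_e$-measure once $e\geq[N:K]$.

The coding in the proof of \cite[Theorem 3.3]{M19} adjoins only roots of
irreducible polynomials of prime degree. It therefore never produces a quartic
field with no quadratic subfield. The classification theorem itself is
unaffected, and we record a proof in the form we need. A \emph{list} is a
computable sequence $K_0,K_1,\ldots$ in which every number field occurs.

\begin{prop}[cf.\ {\cite[Theorem 3.3]{M19}}]
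\label{prop:coding}
Let $\K\subseteq\X$ be nonempty and closed, with no isolated points, and suppose
it is decidable which sets $\U_{N,K}$ meet $\K$. Then every list determines a
computable homeomorphism from $\K$, in the language with root predicates, onto
$2^\omega$. In particular this holds for $\K=\X$.
\end{prop}
\begin{pf}
Ask in turn whether $K_0,K_1,\ldots$ embed into $F$. Call a question \emph{free},
after a sequence of earlier answers, if both replies occur among the members of
$\K$ which give those earlier answers. This is decidable. The answers determine
$[F]$, and $\K$ has no isolated points, so each member of $\K$ meets infinitely
many free questions. Let $h(n)$ be its answer to the $n$-th one. The map
$[F]\mapsto h$ is injective, is onto by compactness, and is computable from the
root predicates.

Conversely, $h$ computes all the answers, and hence the type of each $F\cap P_t$.
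Choose representatives $F_t\subseteq P_t$ of these types with
$F_{t+1}\cap P_t=F_t$. Their union is isomorphic to $F$ and is decidable from $h$
as a subset of $\Qbar$. Thus $h$ uniformly computes a copy of $F$ along with its
root predicates. Finally, $\X$ has no isolated points, since $\U_{N,K}$ contains
both $[K]$ and $[K(\sqrt p)]$ for each prime $p$ with $\sqrt p\notin N$.
\qed\end{pf}

We will use Hilbert's Irreducibility Theorem in the following standard form.

\begin{lemma}
\label{lemma:Hilbert}
Given distinct $\alpha_1,\ldots,\alpha_n\in N'$ and $m\geq1$, we can find
$g\in\Q[X,Y]$, monic of degree $m$ in $Y$, such that $\prod_i g(\alpha_i,Y)$ has
distinct roots and has Galois group $(S_m)^n$ over $N'$.
\end{lemma}
\begin{pf}
Consider $Y^m+\sum_{j<m}\sum_{k<n}T_{jk}X^kY^j$, with indeterminates $T_{jk}$.
Substituting $\alpha_1,\ldots,\alpha_n$ for $X$ gives $n$ monic polynomials.
Their $mn$ lower coefficients arise from the $T_{jk}$ by a linear substitution
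over $N'$, which is invertible by the Vandermonde determinant. So their product
has Galois group $(S_m)^n$ over $N'(\vec T)$. The specializations of $\vec T$
which preserve this permutation group contain a Hilbert subset of $(N')^{mn}$,
and every such subset contains a point of $\Q^{mn}$
\cite[Lemma 13.1.1 and Cor.\ 12.2.3]{FJ08}. We find one by searching.
\qed\end{pf}

\section{Malnormal Fields}
\label{sec:malnormal}

\begin{defn}
\label{defn:malnormal}
An algebraic field $F$ is \emph{malnormal} if $F\cdot\tau F=\Qbar$ for every
$\tau\in G\setminus G_F$. Equivalently, $G_F\cap\tau G_F\tau^{-1}=1$ for all such
$\tau$. We write $\M$ for the class of types of malnormal fields other than
$\Qbar$.

A number field $L$ is an \emph{$N$-certificate} for an element $\alpha\in L$ if
$N\subseteq L\cdot\tau L$ for every $\tau\in G$ with $\tau\alpha\neq\alpha$.
\end{defn}
The field of real algebraic numbers is one example of a malnormal field. Every
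field in $\M$ is rigid, since a nontrivial automorphism of $F$ would extend to
some $\tau\notin G_F$ with $F\cdot\tau F=F$.

Being a certificate is decidable, within the normal closure of $LN$. The property
is preserved if we enlarge $L$, shrink $N$, replace $\alpha$ by an element of
$\Q(\alpha)$, or apply an element of $G$ to both $L$ and $\alpha$.

\begin{lemma}
\label{lemma:compact}
$F$ is malnormal if and only if, for every $\alpha\in F$ and every $N$, some
subfield of $F$ is an $N$-certificate for $\alpha$.
\end{lemma}
\begin{pf}
Each $\tau\notin G_F$ moves some $\alpha\in F$, and certificates for this
$\alpha$ show that $F\cdot\tau F$ contains every $N$. Conversely, let $F$ be
malnormal, and fix $\alpha\in F$ and $N$. For each number field $L$ with
$\alpha\in L\subseteq F$, the set
$$\set{\tau\in G}{\tau\alpha\neq\alpha\text{ and }N\not\subseteq L\cdot\tau L}$$
is closed. These sets shrink as $L$ grows, and their intersection is empty. By
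compactness one of them is empty.
\qed\end{pf}

The next lemma is the main construction. Like \cite[Lemma 6.2]{M19}, it attaches
independent extensions to the conjugates of $\alpha$. The new feature is that we
make the extension attached to $\alpha$ split, while twisting those attached to
all the other conjugates by $N$.

\begin{lemma}
\label{lemma:certificate}
Let $\alpha\in N$ and $K=\Q(\alpha)$. There is an integer $d$ such that, for
every $N'\supseteq N$, we can find an $N$-certificate $L$ for $\alpha$ with
$[L:K]=d$ and $L\cap N'=K$.
\end{lemma}
\begin{pf}
Let $\alpha_1=\alpha,\alpha_2,\ldots,\alpha_n$ be the conjugates of $\alpha$, and
let $m=[N:\Q]$. The regular representation of $\Gal N\Q$ gives a homomorphism
$\chi:G\to S_m$ with kernel $G_N$. Put $d=(m!)^n$.

Given $N'$, take $g$ from Lemma \ref{lemma:Hilbert}. Let $y_{i,1},\ldots,y_{i,m}$
be the roots of $g(\alpha_i,Y)$, and let $E$ be generated over $N'$ by all the
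$y_{i,j}$. Then $E$ is Galois over $\Q$. Each $\rho\in G$ determines a
permutation $i\mapsto\rho i$ of $\{1,\ldots,n\}$, and elements
$\rho_1,\ldots,\rho_n$ of $S_m$, by
$$\rho(\alpha_i)=\alpha_{\rho i},\qquad \rho(y_{i,j})=y_{\rho i,\,\rho_i(j)}.$$
These satisfy $(\rho\rho')_i=\rho_{\rho' i}\,\rho'_i$. An automorphism of $E$ is
determined by its restriction to $N'$ together with $(\rho_1,\ldots,\rho_n)$.
Since $[E:N']=d$, every tuple in $(S_m)^n$ occurs with every restriction. Define
$$U=\set{\rho\in G_K}{\rho_1=1\text{ and }\rho_i=\chi(\rho)\text{ for all }i\neq1}.$$
Elements of $G_K$ fix the index $1$ and permute the other indices, so the product
formula shows that $U$ is a subgroup of $G_K$. It contains $G_E$, and each
element of $\Gal{N'}K$ has exactly one extension to $E$ in the image of $U$.
Hence the fixed field $L$ of $U$ has $[L:K]=d$ and $L\cap N'=K$.

Notice that $L$ contains $\alpha$ and all $y_{1,j}$. Suppose $\tau\alpha=\alpha_i$
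with $i\neq1$. Then $\tau L$ contains $\alpha_i$ and all $y_{i,j}$. So if $\rho$
fixes $L\cdot\tau L$ pointwise, then $\rho\in U$ and $\rho_i=1$. This gives
$\chi(\rho)=1$, that is, $\rho\in G_N$. Therefore $N\subseteq L\cdot\tau L$.
\qed\end{pf}

Let $\OO_N$ be the class of those $[F]$ such that $F$ contains an $N$-certificate
for a generator of $F\cap N$. This is a $\Sigma^0_1$ class, uniformly in $N$, and
$\OO_{N'}\subseteq\OO_N$ whenever $N\subseteq N'$. Lemma \ref{lemma:compact} says
that
\begin{equation}
\label{eq:M}
\M=\bigl(\X\setminus\{[\Qbar]\}\bigr)\cap\bigcap_t\OO_{P_t}.
\end{equation}

\begin{thm}
\label{thm:typical}
The class $\M$ is $\Pi^0_2$, is comeager, and has $\mu_e$-measure $1$ for every
$e\geq1$. It contains every weakly $1$-generic type, and every type which is
Kurtz random for some $\mu_e$.
\end{thm}
\begin{pf}
The first set on the right of (\ref{eq:M}) is a dense $\Sigma^0_1$ class of
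measure $1$. So it suffices to show that each $\OO_N$ is dense and has measure
$1$.

Every nonempty open set contains some $\U_{N',K}$ with $N'\supseteq N$. Lemma
\ref{lemma:certificate} gives an $N'$-certificate $L$ for a generator of $K$,
with $L\cap N'=K$. Then $[L]\in\U_{N',K}\cap\OO_N$. This proves density.

For the measure, fix a subfield $K=\Q(\alpha)$ of $N$. Apply Lemma
\ref{lemma:certificate} repeatedly, each time with an $N'$ containing the fields
already chosen. This yields $N$-certificates $L_1,L_2,\ldots$ for $\alpha$, all
of the same degree $d$ over $K$. Since $N'$ is Galois over $K$, the condition
$L\cap N'=K$ gives linear disjointness, so any $r$ of these fields have a
compositum of degree $d^r$ over $K$. For $\svec$ chosen at random from $(G_K)^e$,
the events $L_k\subseteq\Qbar(\svec)$ are therefore independent, each with
probability $d^{-e}$. Almost surely one of them occurs. Thus almost every $\svec$
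with $\Qbar(\svec)\cap N=K$ has $[\Qbar(\svec)]\in\OO_N$, and there are only
finitely many $K$ to consider.
\qed\end{pf}

Apart from the effectiveness claims, these arguments use only that $\Q$ is
countable and Hilbertian. With a separable closure in place of $\Qbar$, they
prove the following in every characteristic.

\begin{cor}
\label{cor:Hilbertian}
Let $k$ be a countable Hilbertian field with absolute Galois group $\Gamma$, and
let $e\geq1$. For almost all $\svec\in\Gamma^e$, the closed subgroup $H$ generated
by $\svec$ satisfies $H\cap\tau H\tau^{-1}=1$ for every
$\tau\in\Gamma\setminus H$.
\qed\end{cor}

\section{Uniform Categoricity}
\label{sec:categoricity}

A functional $\Psi$ \emph{works on} $F$ if $\Psi^{A\oplus B}$ is an isomorphism
from $A$ onto $B$ for all copies $A$ and $B$ of $F$. The field is \emph{uniformly
computably categorical} if some Turing functional works on it. We say that $\Psi$
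works on $F$ \emph{with advice} if, for every $N\not\subseteq F$, the functional
$x\mapsto\Psi^{A\oplus B}(N,x)$ works on $F$. Root predicates are not available
to $\Psi$ in either case.

\begin{thm}
\label{thm:main}
There is a single Turing functional $\Theta$ which works with advice on every
malnormal field. Indeed, there are uniformly c.e.\ sets $\Sigma_N$ of existential
formulas, without parameters, such that $\Sigma_N$ is a Scott family for every
malnormal $F\not\supseteq N$.

Conversely, let $\Psi$ be any Turing functional, possibly with an additional
fixed oracle. Suppose $\Psi$ works with advice on a comeager class, or on a class
having $\mu_e$-measure $1$ for every $e$. Then every field on which $\Psi$ works
with advice is malnormal.
\end{thm}

The converse rests on a lemma which we prove first.

\begin{lemma}
\label{lemma:obstruction}
Suppose that $\Psi$, possibly with a fixed oracle, works on $F$ and on every
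member of a class $\C$ of rigid algebraic fields. Then for each
$\tau\in G\setminus G_F$, some number field within $F\cdot\tau F$ embeds into no
member of $\C$.
\end{lemma}
\begin{pf}
Let $A$ be the copy of $F$ given by a bijection $u:\omega\to F$, and choose $a$
with $\tau u(a)\neq u(a)$. Let $b=\Psi^{A\oplus A}(a)$. Take a finite
$I\subseteq\omega$ containing $a$, $b$, and every constant in the atomic
sentences queried by this computation. We claim that the field generated by
$u(I)\cup\tau u(I)$ is as required.

If not, this field is contained in some $E$ isomorphic to a member of $\C$.
Extend the restrictions of $u$ and $\tau u$ to $I$ to bijections
$v,v':\omega\to E$, and let $B$ and $B'$ be the resulting copies of $E$. Both
agree with $A$ on all the queried sentences, so
$\Psi^{B\oplus B}(a)=\Psi^{B\oplus B'}(a)=b$. Since $E$ is rigid, the first
computation forces $b=a$, and the second forces $v'(b)=v(a)$. Hence
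$\tau u(a)=u(a)$, a contradiction.
\qed\end{pf}

\begin{trivlist}\item[\hskip\labelsep{\it Proof of Theorem \ref{thm:main}.}]
Suppose that $L=\Q(\theta)$ is an $N$-certificate for $\alpha=q(\theta)$, where
$q\in\Q[Y]$, and let $p$ be the minimal polynomial of $\theta$. We then enumerate
into $\Sigma_N$ the formula
$$\exists y\,[\,p(y)=0~\&~x=q(y)\,].$$
By Lemma \ref{lemma:compact}, every element of a malnormal field satisfies one of
these formulas.

Suppose two distinct elements of a field $F$ satisfy the same formula. Their
witnesses are $\gamma\theta$ and $\gamma'\theta$ for some $\gamma,\gamma'\in G$,
and $\tau=\gamma^{-1}\gamma'$ moves $\alpha$. Therefore
$$F\supseteq\gamma L\cdot\gamma'L=\gamma(L\cdot\tau L)\supseteq N.$$
So if $N\not\subseteq F$, each formula has at most one solution in $F$. Adding to
$\Sigma_N$ all finite conjunctions of these formulas, in distinct variables, we
obtain a Scott family for every malnormal $F\not\supseteq N$.

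To compute $\Theta^{A\oplus B}(N,a)$, search for a one-variable formula in
$\Sigma_N$ true of $a$ in $A$, then search for an element of $B$ satisfying it,
and output that element. For copies of a malnormal field this always halts. When
the field omits $N$, the output is the image of $a$ under the unique isomorphism.

For the converse, let $\mathcal D$ be the class of those types in $\M$ on which
$\Psi$ works with advice. Under either hypothesis, Theorem \ref{thm:typical}
shows that $\mathcal D$ is dense in $\X$. Suppose $\Psi$ works with advice on a
field $F$ which is not malnormal. Choose $\tau\notin G_F$ and
$N\not\subseteq F\cdot\tau F$, and let $\C$ consist of the fields in $\mathcal D$
which omit $N$. With the advice $N$ fixed, $\Psi$ works on $F$ and on all members
of $\C$, and these members are rigid. However, for each number field
$L\subseteq F\cdot\tau F$, the fields which omit $N$ and contain a copy of $L$
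form a nonempty open set. So $L$ embeds into a member of $\C$, contradicting
Lemma \ref{lemma:obstruction}.
\qed\end{trivlist}

\begin{cor}
\label{cor:ucc}
Every field in $\M$ is uniformly computably categorical in the language of
fields. In particular, this holds for a comeager class having $\mu_e$-measure $1$
for all $e$, which includes all weakly $1$-generic fields and all fields Kurtz
random for some $\mu_e$. Moreover, one Turing functional, with no advice,
computes the isomorphism between any two copies of any field in $\M$ with only
finitely many errors.
\end{cor}
\begin{pf}
For the first claim, build any $N\not\subseteq F$ into the program $\Theta$. The
second follows from Theorem \ref{thm:typical}. For the last, use
$a\mapsto\Theta^{A\oplus B}(P_a,a)$. This is total, and $P_a\subseteq F$ for only
finitely many $a$.
\qed\end{pf}

With root predicates one can search for an $N\not\subseteq F$, so in that
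language a single functional works on all of $\M$, as in \cite[Theorem 6.1]{M19}.
Miller remarked that his proof loses this uniformity when the predicates are
removed. We can now say exactly how much of it survives.

\begin{thm}
\label{thm:uniform}
For every $\C\subseteq\M$, the following are equivalent.
\begin{enumerate}
\item One Turing functional works on every member of $\C$.
\item One Turing functional with a fixed oracle works on every member of $\C$.
\item $[\Qbar]$ is not in the closure of $\C$ in $\X$.
\end{enumerate}
Consequently, no functional works on a comeager class, or on a class of
$\mu_e$-measure $1$ for any $e$.
\end{thm}
\begin{pf}
Condition (3) says that some $N$ is contained in no member of $\C$. This gives
(1) by Theorem \ref{thm:main}, and (1) implies (2). If (3) fails, then every
number field embeds into a member of $\C$. Applying Lemma \ref{lemma:obstruction}
to any member $F\neq\Q$ shows that (2) fails. Finally, a class which is comeager
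or of measure $1$ meets $\M$ inside every neighborhood of $[\Qbar]$, since these
neighborhoods have positive $\mu_e$-measure.
\qed\end{pf}

\section{Classification without Root Predicates}
\label{sec:roots}

Without root predicates, the space of all isomorphism types is not homeomorphic
to Cantor space \cite[Cor.\ 3.2]{M19}. For measure, however, the predicates are
nearly redundant. The underlying reason is Jarden's theorem \cite{J74} that, for
almost all $\svec\in G^e$, no proper subfield of $\Qbar(\svec)$ has an absolute
Galois group generated by $e$ elements. Our proof includes an effective version
of that fact.

\begin{thm}
\label{thm:roots}
For each $e\geq1$ and $\ep>0$ there is a $\Pi^0_1$ class $\K\subseteq\X$, with
$\mu_e(\K)>1-\ep$, such that one Turing functional computes the root predicates
of every copy of every member of $\K$. In the language of fields alone, $\K$ is
computably homeomorphic to Cantor space.

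No such functional exists for a class of $\mu_e$-measure $1$, nor for a class
which is dense in some nonempty open subset of $\X$.
\end{thm}
\begin{pf}
We may take $\ep$ rational. Starting with $Q_3=\Q$, we define finite Galois
extensions $Q_m$ of $\Q$ for $m\geq3$. Choose $r_m\geq(m!)^e$ with
$$(m!)^e\bigl(1-(m!)^{-e}\bigr)^{r_m}<\ep2^{-m}.$$
Lemma \ref{lemma:Hilbert}, with $\alpha_i=i$, gives homomorphisms
$\phi_{m,i}:G\to S_m$, for $1\leq i\leq r_m$, which jointly map $G_{Q_m}$ onto
$(S_m)^{r_m}$. To form $Q_{m+1}$, adjoin to $Q_m$ the field $P_m$ and the fixed
fields of the kernels of these maps, and then a square root of a prime which is
not yet present.

Say that $\svec\in G^e$ \emph{passes test $m$} if every element of $(S_m)^e$
equals $\phi_{m,i}(\svec)$ for some $i$. Let $\K$ contain the types
$[\Qbar(\svec)]$ for which $\svec$ passes every test. Then $\K$ is closed, and
$\mu_e(\K)>1-\ep$ by the choice of $r_m$. Test $m$ depends only on the
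restriction of $\svec$ to $Q_{m+1}$. Every tuple of automorphisms of $Q_m$
extends to one of $Q_{m+1}$ which passes test $m$, and we may choose whether the
extension fixes the new square root. Hence $\K$ satisfies the hypotheses of
Proposition \ref{prop:coding}, and in particular it is $\Pi^0_1$.

We claim that no member of $\K$ embeds into a different member. Otherwise, some
$\svec$ passing all tests would lie in a proper closed subgroup of a closed group
$H\leq G$ which is topologically generated by $e$ elements. Choose a proper open
subgroup $V$ of $H$ containing $\svec$. Let $\psi:H\to S_m$ be the action of $H$
on the cosets of $V$ together with one extra fixed point, so that $m\geq3$.
Conjugating $\psi$ by the transposition of the coset $V$ with the extra point
gives a different homomorphism, which agrees with $\psi$ on $V$. Thus evaluation
at $\svec$ is not injective on the set of continuous homomorphisms $H\to S_m$.
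But this set has at most $(m!)^e$ elements, and evaluation maps it onto $(S_m)^e$
by test $m$. This contradiction proves the claim.

Now let $A$ be a copy of a member $F$ of $\K$, and let $L$ be a number field. By
the claim and compactness, $L$ fails to embed into $F$ just if there is a number
field $K\subseteq F$ such that no member of $\K$ contains copies of both $K$ and
$L$. This condition is c.e.\ in $A$, and so is the condition that $L$ does embed.
Hence $A$ uniformly decides which number fields embed into it.

Given a nonzero $f\in A[X]$, find a nonzero multiple $f_0\in\Q[X]$ of $f$, with
splitting field $N$. We can compute the largest degree of a subfield of $N$ which
embeds into $A$, and then find the image of such a subfield in $A$. This image
contains all roots of $f_0$ in $A$, and we test whether any is a root of $f$. So
$A$ computes its root predicates, and Proposition \ref{prop:coding} gives the
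homeomorphism.

For the last statement, suppose one functional computes the root predicates
throughout a class $\C$. Let $F$ be in $\C$, with $\sqrt p\notin F$. The
computation reporting that $X^2-p$ has no root uses only a number field
$L\subseteq F$, and so no member of $\C$ contains a copy of $L(\sqrt p)$. This is
impossible when $\mu_e(\C)=1$, since then some member omits $\sqrt2$, while every
number field embeds into some member. If instead $\C$ is dense in $\U_{N,K}$,
choose $p$ with $\sqrt p\notin N$, and choose $F$ in $\C$ with
$F\cap N(\sqrt p)=K$. We may assume $L\supseteq K$, and then
$L(\sqrt p)\cap N=K$. The types in $\U_{N,K}$ containing a copy of $L(\sqrt p)$
now form a nonempty open set disjoint from $\C$, a contradiction.
\qed\end{pf}

\section{Coin-Tossing Measures}
\label{sec:coins}

By Proposition \ref{prop:coding}, each list assigns a type $[F_h]\in\X$ to each
$h\in2^\omega$. Transferring Lebesgue measure gives the \emph{coin-tossing
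measure} of the list, in which every free question is settled by a fair coin.
Category does not depend on the list, and $[F_h]\in\M$ whenever $h$ is weakly
$1$-generic. It is noted in \cite[\S 7]{M19} that the measures of clopen sets can
depend on the order of the questions. In fact the prevalence of categoricity does
too.

\begin{thm}
\label{thm:coins}
There is a list such that $[F_h]\in\M$ for every Kurtz random $h$. In particular,
for its coin-tossing measure, almost every field is uniformly computably
categorical.

On the other hand, for each $\ep>0$ there is a list for which the relatively
computably categorical fields lie in a set of coin-tossing measure less than
$\ep$. This remains true in the language with root predicates.
\end{thm}
\begin{pf}
We build the first list in stages. At stage $t$, choose $N\supseteq P_t$
containing all fields listed so far, and append all subfields of $N$. Then treat
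each subfield $K=\Q(\alpha)$ of $N$ in turn. Choose $N'\supseteq N$ containing
all fields listed up to that moment, and append an $N$-certificate $L_K$ for
$\alpha$ with $L_K\cap N'=K$.

Consider any consistent answers to the questions before $L_K$ which say that
$F\cap N\cong K$. They are the answers of some $K'\subseteq N'$ with
$K'\cap N=K$. They are also the answers of $K'L_K$, since $K'L_K\cap N'=K'$ by
linear disjointness. So the answer ``yes'' to $L_K$ has conditional probability
at least $\frac12$, and it puts $[F]$ into $\OO_N\subseteq\OO_{P_t}$. This
applies at every stage, whatever the earlier answers, so almost surely it happens
at infinitely many stages. Thus each $\OO_{P_t}$ has measure $1$, and
(\ref{eq:M}) gives the first statement.

\medskip
For the second list, we will arrange that $F_h$ is usually the fixed field of one
automorphism, and that its orbits code the halting set $\emptyset'$. Take $\ep$
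rational. Enumerate $\emptyset'$ so that at most one number enters at each stage
$t$, and that number is at most $t$. For any $N$ and $r$, the cubic subfields of
suitable cyclotomic fields give cyclic cubic fields $M_1,\ldots,M_r$ with
$$\Gal{NM_1\cdots M_r}{\Q}=\Gal N\Q\times(\Z/3)^r.$$
We call these \emph{independent over $N$}. Begin the list with $r$ such fields,
independent over $\Q$, where $2^{-r}<\ep/2$. Let $C$ be their compositum.

A \emph{state} over $N\supseteq C$ is a pair $(\sigma,T)$, where
$\sigma\in\Gal N\Q$ has order a power of $3$ and is nontrivial on $C$, and $T$ is
a $2$-subgroup of $\Gal N\Q$ centralizing $\sigma$. Write $N^\sigma$ for the
fixed field of $\sigma$. Every proper subgroup of $\langle\sigma\rangle$ is
trivial on $C$, so
\begin{equation}
\label{eq:pin}
\text{if $C\not\subseteq F$ and $N^\sigma$ embeds into $F$, then $F\cap N\cong N^\sigma$.}
\end{equation}

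At the start of stage $t$, the list will consist of subfields of a finite Galois
extension $N_t$ of $\Q$. We will have chosen primes $p_n$ for $n<t$, with square
roots $s_n\in N_t$. Certain sequences of answers to the current list will be
\emph{alive}. Each of them will imply $C\not\subseteq F$, and will carry a state
$(\sigma,T)$ over $N_t$ such that:
\begin{itemize}
\item[(a)] the field $N_t^\sigma$ gives this sequence of answers;
\item[(b)] for each $n<t$ not yet enumerated into $\emptyset'$, some element of
$T$ moves $s_n$ and fixes all the other $s_k$ with $k<t$.
\end{itemize}
Initially $N_0=C$, and every sequence containing a ``no'' is alive. Its state has
$T=1$, with $\sigma$ trivial on exactly those cubic fields which received a
``yes.''

Stage $t$ begins by enlarging $N_t$ three times. Each time we update every state,
with the new $\sigma$ extending the old one.
\begin{enumerate}
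\item Choose a prime $p_t$ whose square root $s_t$ is not in $N_t$, and adjoin
$s_t$. The Galois group gains a direct factor $\Z/2$. Add this factor to $T$, and
let $\sigma$ fix $s_t$.
\item If $n$ enters $\emptyset'$ at this stage, apply Lemma \ref{lemma:Hilbert}
over the current field, with $m=3$ and the elements $\pm s_n$, to get a
polynomial $g_n$. Adjoin the roots of $g_n(s_n,Y)g_n(-s_n,Y)$. The Galois group
over $\Q(s_n)$ gains a direct factor $S_3\times S_3$. Having odd order, $\sigma$
fixes $s_n$. Extend it to fix the roots of $g_n(s_n,Y)$ and to permute those of
$g_n(-s_n,Y)$ cyclically. Replace $T$ by the stabilizer of $s_n$ in $T$, acting
trivially on the new roots.
\item Adjoin $P_t$. In the new Galois group, take a subgroup $B$ minimal among
those which restrict onto $\langle\sigma\rangle\times T$. By minimality, every
maximal subgroup of $B$ contains the kernel of this restriction. It is therefore
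the preimage of a maximal subgroup of a nilpotent group, and so is normal. Hence
$B$ is nilpotent. Lift $\sigma$ to the Sylow $3$-subgroup of $B$, and replace $T$
by the Sylow $2$-subgroup, which restricts onto $T$.
\end{enumerate}
Call the resulting field $N$. Condition (b) now holds for $t+1$. Choose $r$ with
$2^{-r}<\ep2^{-t-2}$, and choose $M_1,\ldots,M_r$ independent over $N$. For each
sequence which is alive, with state $(\sigma,T)$, append the fields
$N^\sigma M_1,\ldots,N^\sigma M_r$ to the list. Then append all subfields of $N$.

Fix a sequence $c$ which is alive, with state $(\sigma,T)$. By (\ref{eq:pin}) and
(a), a field giving the answers $c$ says ``no'' to every question appended for
another sequence. Each of its own $r$ questions is free as long as the preceding
ones were answered ``no,'' as the fields $N^\sigma$ and $N^\sigma M_i$ show. So
all $r$ answers are ``no'' with conditional probability $2^{-r}$, and in that
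case we abandon the sequence.

In every other case, (\ref{eq:pin}) gives $F\cap N\cong N^\sigma$, and the new
answers are determined by the nonempty set $S=\set{i}{M_i\subseteq F}$. We keep
each of these continuations alive. To obtain its state over
$N_{t+1}=NM_1\cdots M_r$, let $T$ act trivially on all $M_i$, and extend $\sigma$
to be trivial on $M_i$ just if $i\in S$. Then (a) and (b) hold, and the stage
ends.

The construction is effective and lists every number field. The probability that
the answers are ever abandoned is less than $\ep/2+\sum_t\ep2^{-t-2}=\ep$.
Suppose the answers coded by $h$ stay alive forever. Their states converge to
some $\sigma\in G$, and by (a) we may take $F_h=\Qbar(\sigma)$. This field
contains every $s_n$. If $n\in\emptyset'$, then $g_n(s_n,Y)$ has a root in $F_h$
and $g_n(-s_n,Y)$ has none, so no automorphism of $F_h$ maps $s_n$ to $-s_n$. If
$n\notin\emptyset'$, then by (b) and compactness some $\tau\in G$ commutes with
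$\sigma$ and moves $s_n$. This $\tau$ restricts to an automorphism of $F_h$. Thus
$s_n$ and $-s_n$ lie in the same orbit just if $n\notin\emptyset'$.

Now $h$ computes a copy of $F_h$, and it decides which number fields embed into
$F_h$. As in the proof of Theorem \ref{thm:roots}, every $h$-computable copy
therefore has $h$-computable root predicates. So if $F_h$ is relatively
computably categorical in either language, it is computably categorical relative
to $h$. Miller and Shlapentokh \cite{MS15} proved that a computable algebraic
field with a splitting algorithm (equivalently, with computable root predicates)
is computably categorical just if its orbit relation is decidable. Relativizing
this to $h$, we get $\emptyset'\leq_T h$. By Sacks's theorem \cite{S63} that the
upper cone of a noncomputable set is null, only measure-$0$-many $h$ have this
property. This proves the second statement.
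\qed\end{pf}

Theorem \ref{thm:coins} is our reason for preferring the measures $\mu_e$. Both
of its lists were built for the purpose, and we do not know what happens for a
list arising in nature. For instance, if the number fields are listed in order of
the absolute values of their discriminants, is almost every field malnormal?

\end{document}
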